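# Maximum Bipartite Matching in $\tilde O(n^2)$ Time via an Elementary Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Chuzhoy and Khanna showed that a maximum matching in an $n$-vertex bipartite graph can be found in $n^{2+o(1)}$ time by a randomized combinatorial algorithm. Their proof, and the simpler ones that followed it, depend on expander-based tools or on comparably heavy dynamic data structures. We give a short, self-contained proof with running time $O(n^2\log^5 n)$, that uses no tool beyond balanced binary trees.

Following Li, Li and Zhang, we search for an augmenting path by sampling edges from the boundary of the set of reached vertices. Our main contribution is a way to draw these samples without expanders: the edges are kept in pieces, and a piece is occasionally split along the current cut, as decided by a coin toss. We also change the rule that updates the sampling probabilities, so that correctness follows from a single expectation bound.

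## 1 Introduction

In the Maximum Bipartite Matching problem, we are given a bipartite graph with $n$ vertices and $m$ edges, and we must find a largest set of pairwise disjoint edges.

Finding augmenting paths one at a time solves the problem in $O(mn)$ time [FF56], and finding them in batches takes $O(m\sqrt n)$ time [HK73]. Fast matrix multiplication gives $O(n^\omega)$ time [MS04]. A line of work based on continuous optimization, including that of Madry [Mad13], led to running time $m^{1+o(1)}$ [CKL+22], and a recent preprint of Wice [Wic26] obtains near-linear time.

Chuzhoy and Khanna asked whether combinatorial algorithms can compete with these bounds. After a first improvement in [CK24a], they obtained a randomized algorithm with running time $O\big(n^2\cdot 2^{O(\sqrt{\log n}\cdot\log\log n)}\big)$ [CK24b], which is almost linear on dense graphs. Independently, Bernstein, Blikstad, Saranurak and Tu [BBST24] obtained $n^{2+o(1)}$ time for maximum flow, by combining weighted push-relabel with a directed expander hierarchy. Their approach was considerably simplified in [BBL+25], where the time drops to $\tilde O(n^2)$ and the algorithm for matching is deterministic. That algorithm still builds an expander hierarchy.

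A different approach is due to Li [Li26], who reweights the residual graph so that augmenting paths survive random sampling. The weights are maintained by a dynamic data structure for unbalanced cuts. Li, Li and Zhang [LLZ26] replaced this reweighting by a simple random rule, and obtained $n^{2+o(1)}$ time for matching even in general graphs. Specialized to bipartite graphs, theirs is the simplest earlier proof that we know, and it is the closest to ours. It needs a data structure for sampling edges from a changing cut, which they construct using expander techniques.

We show that the theorem of [CK24b] can be proved from first principles.

**Theorem 1.1.** *For every constant $\gamma>0$, there is a randomized augmenting-path algorithm that, on any $n$-vertex bipartite graph, runs in $O(n^2\log^5 n)$ time and returns a maximum matching with probability at least $1-n^{-\gamma}$.*

Since $\log^5 n=2^{5\log\log n}$, this implies the main theorem of [CK24b]. We recover their corollary as well.

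**Corollary 1.2.** *A maximum $s$-$t$ flow in an $n$-vertex directed graph with uniform vertex capacities can be computed with the same running time and success probability.*

Both statements follow from a bound for unit-capacity flow.

**Theorem 1.3.** *There is a randomized augmenting-path algorithm whose input is a simple directed graph with $n$ vertices, $m$ unit-capacity edges, and two terminals $s,t$. It returns an integral $s$-$t$ flow, which is maximum with probability at least $3/4$. Its expected running time is $O\big((m+n(F+1))\log^4 n\big)$, where $F$ is the maximum flow value.*

For comparison, Karger and Levine [KL02] obtained time $\tilde O(m+nF)$ in undirected graphs, and Li [Li26] obtained $(m+nF)\cdot n^{o(1)}$ in directed graphs.

### 1.1 Our Techniques

The algorithm of [CK24b] uses multiplicative weights to reduce matching to a dynamic shortest-path problem. It solves that problem with approximate topological orders and embedded expanders, through a recursion that alternates between routing and maintaining clusters. We use none of these components. We first describe the framework that we take from [LLZ26], and then the two places where we depart from it.

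**Searching by sampling.** Let $S$ be the set of vertices that a search from $s$ has reached in the residual graph. Every edge $e$ has a *length* $\ell(e)$. We sample an edge with exactly one endpoint in $S$, ignoring its direction, with probability proportional to $1/\ell(e)$. If the edge leaves $S$, the search advances and the edge gets shorter. If it enters $S$, it gets longer. Lengths change multiplicatively, so few samples are wasted as long as all lengths stay polynomial. To show that they do, one tracks the total length of the edges on which the current flow differs from a fixed maximum flow. This scheme, the quantity to track, and the sampling problem that the scheme leads to are all due to [LLZ26].

**Reset or double.** In [LLZ26] a length is multiplied by $1/2$ or by $3/2$, and the analysis uses an energy function and two supermartingales. We instead reset the length of a leaving edge to $1$, and double the length of an entering edge. Every augmenting path then consists of edges of length $1$, so augmentations do not affect the potential. One expectation bound controls the error probability (Claim 3.4).

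**Sampling without expanders.** A natural way to sample from a cut is to draw random edges at its smaller side until one of them crosses. This is fast in an expander, and slow if the cut is sparse. We neither compute expanders nor test whether a cut is sparse. We keep the edges in pieces, and whenever we draw from a piece whose smaller side has $a$ edge-ends, we split the piece along the current cut with probability $1/a$.

A split reinserts the crossing edges, and detaches the edges inside the smaller side into a piece of at most half the size. With this choice of probability, two identities hold in expectation. The number of reinsertions equals the number of successful draws, and the number of failed draws is twice the number of detachments. An edge can be detached only logarithmically many times before its piece is rebuilt, so few draws fail (Claim 4.2).

The other ingredients of the sampler are known. Henzinger and King [HK99] sample from the smaller side of a cut, and move the edges of a sparse cut to another level. We handle insertions by the logarithmic method of Bentley and Saxe [BS80], which is also used to maintain expander decompositions [BBG+22].

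### 1.2 Organization

Section 2 fixes notation. In Section 3 we define the SampleCut problem, state our result for it, and derive the three results above. Section 4 gives the algorithm for SampleCut.

## 2 Preliminaries

Logarithms are to base $2$, and arithmetic on $O(\log n)$-bit integers takes constant time. A simple directed graph has no loops or parallel edges, but it may contain both $(u,v)$ and $(v,u)$. For a vertex set $S$, we write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, regardless of direction.

**Flows and Residual Graphs.** Let $H$ be a directed graph with unit capacities and distinct terminals $s,t$. We view an integral *flow* as a set $f$ of edges in which every vertex other than $s,t$ has equal in-degree and out-degree. Its value $\operatorname{val}(f)$ is the out-degree of $s$ minus the in-degree of $s$ in $f$. Some maximum flow is integral [FF56].

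The *residual graph* $H_f$ is obtained from $H$ by reversing the edges of $f$. An edge keeps its identity when it is reversed, so $\delta(S)$ does not depend on $f$. To *augment* along a simple $s$-$t$ path $Q$ of $H_f$ is to replace $f$ by the symmetric difference $f\triangle E(Q)$, which is a flow of value $\operatorname{val}(f)+1$.

**Observation 2.1.** *Let $f,f^*$ be flows, and let $S$ contain $s$ but not $t$. In $H_f$, the number of edges of $f\triangle f^*$ that leave $S$, minus the number that enter $S$, equals $\operatorname{val}(f^*)-\operatorname{val}(f)$.*

**Proof.** By conservation, the value of a flow is the number of its edges that leave $S$ in $H$, minus the number that enter $S$. Subtract this equation for $f$ from the one for $f^*$. The common edges cancel, and the change of sign on $f\setminus f^*$ corresponds to the reversal of these edges in $H_f$. ∎

**Weighted Sets.** A *weighted set* stores polynomially many items with non-negative, polynomially bounded integer weights. It is a balanced binary tree in which every node records the total weight of its subtree. Inserting, deleting or reweighting an item takes $O(\log n)$ time. To draw an item with probability proportional to its weight, we choose a uniform integer between $1$ and the total weight and walk down the tree. With fair coin tosses, this takes $O(\log n)$ expected time.

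## 3 The SampleCut Problem and the Main Algorithm

In this section we define the only subroutine that we need, and state its guarantee. We then use it to prove the results of Section 1.

### 3.1 The SampleCut Problem

**Definition 3.1 (SampleCut problem).** The input is a loopless undirected multigraph $(V,E)$ with $n\ge 2$ vertices and $m\le n^2$ edges, and a power of two $\Lambda\le n^{O(1)}$. The algorithm maintains a set $S\subseteq V$, initially empty, and lengths $\ell(e)\in\{1,2,4,\ldots,\Lambda\}$, initially $1$. It must support three operations.

- **Move**$(v)$: add $v$ to $S$, or remove it if it is already there.
- **SetLength**$(e,x)$: set $\ell(e)=x$.
- **Sample**: if $\delta(S)=\emptyset$, report this. Otherwise return a random edge of $\delta(S)$. Conditioned on everything that happened before this operation, each $e\in\delta(S)$ must be returned with probability

$$\frac{1}{Z\cdot\ell(e)},\qquad\text{where } Z=\sum_{e'\in\delta(S)}\frac1{\ell(e')}.$$

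Each operation may be chosen based on the answers to the earlier ones.

The following theorem is proved in Section 4.

**Theorem 3.2.** *There is a randomized algorithm for the SampleCut problem such that, if the number of operations is always at most $N$, then the expected total running time is $O((n+m+N)\log^3 n)$.*

### 3.2 From SampleCut to Maximum Flow: Proof of Theorem 1.3

Let $H$ be the input graph, and let $\Lambda$ be the smallest power of two that is at least $4n^4$. We maintain $S$ and $\ell$ by applying Theorem 3.2 to $H$, with edge directions ignored.

> **Alg-Flow**
>
> Set $f=\emptyset$, $S=\{s\}$, and $\ell(e)=1$ for every edge $e$. Repeat the following iteration, and return $f$ upon halting.
>
> 1. Call Sample. If $\delta(S)=\emptyset$, halt. Otherwise, let $e$ be the returned edge.
> 2. *(Backward iteration.)* If $e$ enters $S$ in $H_f$, double $\ell(e)$. If now $\ell(e)>\Lambda$, halt.
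> 3. *(Forward iteration.)* If $e$ leaves $S$ in $H_f$, set $\ell(e)=1$, add the head $v$ of $e$ to $S$, and record $e$ as the *parent edge* of $v$. If $v=t$, augment $f$ along the $s$-$t$ path formed by the parent edges, and reset $S=\{s\}$.

A doubling that causes the algorithm to halt is not passed to the data structure. Every iteration begins with $s\in S$ and $t\notin S$. The parent edges form a tree in $H_f$ that is directed away from $s$, so every augmentation is valid.

Let $R=n(F+1)$. Since $H$ is simple, $F\le n-1$, and so $R\le n^2$.

**Observation 3.3.** *There are always at most $R$ forward iterations, and at most $(m+R)\log\Lambda+1$ backward iterations.*

**Proof.** Each forward iteration adds a vertex to $S$, and $S$ is reset at most $F$ times. This gives the first bound. For the second, consider $\sum_e\log\ell(e)$. It starts at $0$ and never exceeds $m\log\Lambda+1$. A backward iteration increases it by $1$, and a forward iteration decreases it by at most $\log\Lambda$. ∎

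The work of augmenting and of resetting $S$ can be charged to the forward iterations that built $S$. The algorithm therefore performs $O((m+R)\log n)$ SampleCut operations, and its remaining work obeys the same bound. By Theorem 3.2, its expected running time is $O((m+R)\log^4 n)$. The next claim completes the proof of Theorem 1.3.

**Claim 3.4.** *The probability that Alg-Flow halts with $\operatorname{val}(f)<F$ is at most $1/4$.*

**Proof.** Fix an integral maximum flow $f^*$. Let $r$ be the number of forward iterations so far, and define

$$\Phi=\sum_{e\in f\triangle f^*}\big(\ell(e)-1\big)\;-\;r.$$

Initially $\Phi=0$, and $\Phi\ge -R$ holds at all times.

An augmentation does not change $\Phi$. Indeed, only parent edges join or leave $f\triangle f^*$. Each of them received length $1$ when its head was added to $S$. It has had both endpoints in $S$ ever since, so it was not sampled again, and its term is zero.

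Call an iteration *early* if $\operatorname{val}(f)<F$ at its start. Consider an early iteration, and condition on everything that happened before it. Suppose that $p$ edges of $f\triangle f^*$ leave $S$ in $H_f$, and $q$ enter it. Observation 2.1 gives $p-q\ge1$, and in particular $\delta(S)\neq\emptyset$. There are three cases for the sampled edge $e$, where $\ell(e)$ denotes its length before the update.

- If $e\in f\triangle f^*$ enters $S$, then $\Phi$ increases by $\ell(e)$.
- If $e\in f\triangle f^*$ leaves $S$, then $\Phi$ decreases by $(\ell(e)-1)+1=\ell(e)$.
- If $e\notin f\triangle f^*$, then $\Phi$ does not increase.

Since $e$ is sampled with probability $1/(Z\ell(e))$, the expected change in $\Phi$ is at most $(q-p)/Z\le-1/Z$.

The early iterations form a prefix of the execution, and their number is bounded by Observation 3.3. The total change in $\Phi$ over this prefix is at least $-R$. Writing $Z_i$ for the value of $Z$ in iteration $i$ and summing the expected changes, we get

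$$\mathbf E\Big[\sum_{i\text{ early}}\frac1{Z_i}\Big]\le R. \tag{1}$$

The algorithm can halt with $\operatorname{val}(f)<F$ only by sampling an edge of length $\Lambda$ in an early iteration. Given the past, this happens in an early iteration $i$ with probability at most $m/(\Lambda Z_i)$. By the union bound and (1), the probability that it ever happens is at most $mR/\Lambda\le n^4/\Lambda\le1/4$. ∎

### 3.3 Completing the Proofs of Theorem 1.1 and Corollary 1.2

On a simple directed graph with $O(n)$ vertices, the expected running time in Theorem 1.3 is at most some $T=O(n^2\log^4n)$. We abort the algorithm if it exceeds $4T$ steps. By Markov's inequality this has probability at most $1/4$, so a run returns a maximum flow with probability at least $1/2$. We perform $\lceil\gamma\log n\rceil$ independent runs and keep the best flow returned, or the empty flow if all runs are aborted. This always takes $O(n^2\log^5n)$ time, and it gives a maximum flow with probability at least $1-n^{-\gamma}$.

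For Theorem 1.1, let $A$ and $B$ be the two sides of the bipartite graph. Direct all edges from $A$ to $B$. Add a vertex $s$ with an edge to each vertex of $A$, and a vertex $t$ with an edge from each vertex of $B$. In this simple graph, the $A$-$B$ edges of an integral flow of value $k$ form a matching of size $k$, and every matching arises in this way. Theorem 1.1 follows.

For Corollary 1.2, scale the common capacity of the non-terminal vertices to $1$. Delete all edges that enter $s$ or leave $t$. We may assume that there is no edge $(s,t)$, as otherwise the flow is unbounded. Replace each non-terminal vertex $v$ by a unit-capacity edge $(v^-,v^+)$, where $v^-$ inherits the incoming edges of $v$ and $v^+$ inherits the outgoing ones. No edge can now carry more than one unit, so we may give all edges unit capacity. The resulting graph is simple and has at most $2n$ vertices, so the procedure above applies. ∎

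## 4 An Algorithm for the SampleCut Problem: Proof of Theorem 3.2

We describe how the edges are stored, then give the algorithm, and finally analyze it.

### 4.1 The Data Structure

Let $J=\lceil 2\log n\rceil$, so that $m\le2^J$. The edges of each length form a *class*. Each class is divided into *layers* $0,\ldots,J$, and each layer is divided into non-empty edge sets called *pieces*. We write $\ell(P)$ for the common length of the edges of a piece $P$. We maintain a single invariant:

> **(I)** Distinct pieces in the same layer of the same class share no vertex.

There are $O(\log n)$ classes, so every vertex lies in $O(\log^2n)$ pieces.

Every edge has two *ends*, one at each endpoint. The *smaller side* of a piece $P$ is whichever of $S$ and $V\setminus S$ contains fewer of its $2|P|$ ends, with ties broken in favor of $S$. The ends of $P$ on its smaller side are *exposed*. We use the following notation:

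- $a(P)$ is the number of exposed ends of $P$;
- $b(P)$ is the number of edges of $P$ with two exposed ends;
- $c(P)$ is the number of edges of $P$ with exactly one exposed end. These are precisely the edges of $P\cap\delta(S)$.

From these definitions,

$$a(P)=2b(P)+c(P)\le|P|. \tag{2}$$

The algorithm keeps track of $a(P)$, but not of $b(P)$ or $c(P)$.

**Representation.** We use weighted sets in three ways.

1. The ends of a piece $P$ at a vertex $v$ form a *bucket*, stored with unit weights.
2. The buckets of $P$, weighted by their sizes, are stored in two sets, one for $S$ and one for $V\setminus S$. The smaller of the two total weights is $a(P)$.
3. All pieces are stored in one set, in which $P$ has weight $a(P)\cdot\Lambda/\ell(P)$.

Each edge points to its piece and to its ends, and each layer has a list of its pieces. A table indexed by vertex, class and layer points to the corresponding bucket, which is unique by (I). Empty buckets and pieces are discarded. With this representation, an edge can be added to or removed from a piece in $O(\log n)$ time, and the exposed ends of $P$ can be listed in $O(a(P))$ time.

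### 4.2 The Algorithm

We use two procedures.

**Procedure Insert$(e)$.** Suppose this is the $i$th insertion into the class of $e$. Let $j$ be the largest integer in $\{0,\ldots,J\}$ such that $2^j$ divides $i$. Remove all pieces from layers $0,\ldots,j$ of this class, merge their edges together with $e$ into one new piece, and place it in layer $j$.

**Procedure Split$(P)$.** Remove from $P$ all edges that have an exposed end at the start of the call. The $b(P)$ edges with two exposed ends, if any, form a new piece in the same layer; we say that they are *detached*. The $c(P)$ edges of $\delta(S)$ are then *reinserted*, one at a time, using Insert.

Both procedures preserve (I). Insert leaves a single piece in layers $0,\ldots,j$. In Split, the new piece and the remainder of $P$ lie on opposite sides of the cut.

**Initialization and updates.** We begin by inserting all $m$ edges. To perform SetLength, we remove the edge from its piece, change its length, and insert it. To perform Move$(v)$, we transfer each of the $O(\log^2n)$ buckets at $v$ to the other set of its piece, and update the weight of that piece. This takes $O(\log^3n)$ time.

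**Sampling.** To perform Sample, we repeat the following *trial* as long as some piece has an exposed end.

> 1. Draw a piece $P$ with probability proportional to $a(P)/\ell(P)$.
> 2. Draw a uniformly random exposed end of $P$, and let $e$ be its edge.
> 3. Independently of Step 2, with probability $1/a(P)$, call Split$(P)$.
> 4. If $e\in\delta(S)$, the trial *succeeds*, and we return $e$. Otherwise it *fails*.

Step 2 is carried out by drawing a bucket from the smaller side, and then an end from that bucket. If no exposed end remains, we report that $\delta(S)=\emptyset$. This is correct, because every edge of $\delta(S)$ has an exposed end.

### 4.3 Analysis of the Running Time

We first bound the work of merging and detaching in terms of the number of insertions.

**Claim 4.1.** *Suppose that Insert has been called $I$ times so far. Then the pieces created by these calls had total size at most $(J+1)I$ at their creation, and there have been at most $J(J+1)I$ edge detachments.*

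**Proof.** Suppose that the $i$th insertion into a class creates a piece in layer $j$. We claim that this piece has at most $2^j$ edges. For $j=J$ this holds because $m\le 2^J$. For $j<J$, the number $i-2^j$ is a multiple of $2^{j+1}$. Layers $0,\ldots,j$ were therefore empty after the first $i-2^j$ insertions, and only the $2^j$ insertions since then have brought edges into them.

At most a $2^{-j}$ fraction of the insertions into a class create a piece in layer $j$. Summing over the classes and the $J+1$ layers gives the first bound.

Now follow an edge from a moment when Insert places it in a new piece until the next such moment. While the edge is stored during this period, the size of its piece never grows, and it is at most $2^J$ at the start. By (2), $b(P)\le|P|/2$, so this size is at least halved whenever the edge is detached. The edge is thus detached at most $J$ times in the period. By the first bound, there are at most $(J+1)I$ periods in total. ∎

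Next, we bound the number of insertions and trials.

**Claim 4.2.** *The expected number of calls to Insert is at most $m+N$, and the expected number of trials is $O((m+N)\log^2n)$.*

**Proof.** Consider one trial, and condition on the past and on the piece $P$ drawn in Step 1. Write $a,b,c$ for $a(P),b(P),c(P)$. By (2), the trial succeeds with probability $c/a$ and fails with probability $2b/a$. With probability $1/a$ it reinserts $c$ edges and detaches $b$ edges, and otherwise it does neither. Summing over all trials, which is valid since all terms are non-negative, we get

$$\mathbf E[\#\text{reinsertions}]=\mathbf E[\#\text{successful trials}], \tag{3}$$

$$\mathbf E[\#\text{failed trials}]=2\cdot\mathbf E[\#\text{detachments}]. \tag{4}$$

Insert is called $m$ times initially, once per SetLength operation, and once per reinsertion. Each Sample operation has at most one successful trial. By (3), the expected number of calls is therefore at most $m+N$.

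By (4) and Claim 4.1, the expected number of failed trials is at most $2J(J+1)(m+N)$. At most $N$ trials succeed. ∎

We can now add up the costs.

- Setting up the table takes $O(n\log^2n)$ time.
- Apart from their calls to Insert, the Move and SetLength operations take $O(N\log^3n)$ time.
- A call to Insert takes $O(\log n)$ time per edge of the piece it creates. By Claims 4.1 and 4.2, all calls take $O((m+N)\log^2n)$ expected time.
- Apart from its calls to Insert, Split$(P)$ takes $O(a(P)\log n)$ time, and a trial calls it with probability $1/a(P)$. Given the past, a trial thus takes $O(\log n)$ expected time outside Insert. By Claim 4.2, all trials take $O((m+N)\log^3n)$ expected time.

The expected total is $O((n+m+N)\log^3n)$. In particular, every operation terminates with probability $1$.

### 4.4 The Distribution of the Samples

Consider a Sample operation with $\delta(S)\ne\emptyset$, and condition on everything that happened before it. The pieces may change during the operation, but $S$ and the lengths do not.

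Let $W_k$ be the value of $\sum_P a(P)/\ell(P)$ at the start of the $k$th trial of this operation. Given the past, this trial draws each exposed end of an edge $e$ with probability $1/(W_k\,\ell(e))$. Every edge $e\in\delta(S)$ has exactly one exposed end. Summing over the trials that take place,

$$\Pr[e\text{ is returned}]=\frac1{\ell(e)}\cdot\mathbf E\Big[\sum_k\frac1{W_k}\Big].$$

The second factor is the same for all $e\in\delta(S)$. Some edge of $\delta(S)$ is returned with probability $1$, so this factor equals $1/Z$. This is the distribution required by Definition 3.1, and Theorem 3.2 follows. ∎
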